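\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

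\begin{document}
\title{On phantoms in length three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a category with a full exceptional collection of length three can contain an exceptional collection of length three which is not full. Hence Kuznetsov's fullness conjecture holds in length $n$ if and only if $n\leq2$. The example is an algebra of dimension $18$, defined over any field. We also find a phantom on the blow-up of $\bP^4$ along a rational curve.
\end{abstract}

\section{Introduction}
Let $\cD$ be a triangulated category with a full exceptional collection of length $n$. Every exceptional collection of length $n$ in $\cD$ gives a basis of $K_0(\cD)$, and Kuznetsov conjectured that every such collection is full \cite[Conjecture~1.10]{Kuz14}. This is true for $\bP^2$ \cite{GR87}, for del Pezzo surfaces \cite{KO94}, and for acyclic quivers \cite{CB93}. When a collection of length $n$ is not full, its orthogonal is a \emph{phantom}: a nonzero admissible subcategory with zero Grothendieck group. The first phantoms were found on varieties of general type \cite{GO13,BBKS15}.

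Krah \cite{Kra24} disproved the conjecture on the blow-up of $\bP^2$ at ten general points, where $n=13$. His argument has three parts:
\begin{enumerate}[label=(\roman*)]
    \item An isometry of the Picard lattice turns a full exceptional collection of line bundles into a new, numerically exceptional, collection.
    \item The new collection is exceptional, by known cases of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture on linear systems of plane curves.
    \item It is not full, by a criterion of Kuznetsov involving Hochschild cohomology.
\end{enumerate}
Kalck \cite{Kal23} deduced that finite-dimensional algebras can have phantoms, and Efimov \cite{Efi23} gave a general method for embedding phantoms into categories with full exceptional collections.

These results leave open the question of the lengths in which the conjecture is true. We know of no earlier counterexample of length close to three, which is the length for $\bP^2$, where there are no phantoms at all \cite{Pir23}. Our first theorem answers the question.

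\begin{thm}
\label{thm:main}
Let $\bk$ be any field. There is a directed $\bk$-algebra $\Lambda$ of dimension $18$, with three simple modules, such that $\Db(\Lambda)$ contains an exceptional collection of length three which is not full. In particular, $\Db(\Lambda)$ contains a phantom.

Consequently, the fullness conjecture holds for all $\bk$-linear categories with a full exceptional collection of length $n$ if and only if $n\leq2$.
\end{thm}

The algebra $\Lambda$ has global dimension two, which is also the least possible (Remark~\ref{rmk:silting}). It is built from a trilinear form $t$ on three vector spaces $U,V,W$ of dimension five. The proof uses little beyond linear algebra, and runs as follows:
\begin{enumerate}[label=(\roman*)]
    \item The form $t$ defines a determinantal quintic threefold in each of $\bP(U)$, $\bP(V)$ and $\bP(W)$. To a node of corank two on any of them, we attach an exceptional object.
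    \item Three such nodes in general position, one on each quintic, give an exceptional collection.
    \item The three objects lie in the heart of a bounded $t$-structure, and there are no nonzero morphisms between them in that heart. If they generated the category, they would generate the heart under extensions. Their dimension vectors rule this out.
\end{enumerate}
Two earlier constructions are close to ours. The objects in Step~(i) are analogues of an exceptional object for Bondal's quiver, which Kuznetsov used to disprove the Jordan--H\"older property \cite{Kuz13}. The numerical pattern is Krah's: our classes come from those of a full collection by an isometry of the Euler form (Remark~\ref{rmk:reflection}).

The phenomenon is not confined to special forms $t$, and it also occurs on a simple projective variety.

\begin{thm}
\label{thm:general}
Let $\bk$ be algebraically closed.
\begin{enumerate}[label=(\roman*)]
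    \item For a general trilinear form $t$ of size $5\times5\times5$, the derived category of the associated algebra $\Lambda_t$ contains at least $50^3$ distinct phantoms.
    \item Let $Y$ be the blow-up of $\bP^4$ along a general rational curve of degree $15$. Then $\Db(Y)$ has both a full and a non-full exceptional collection of length $9$. In particular, it contains a phantom.
\end{enumerate}
\end{thm}

We do not treat the related conjecture of Bondal and Polishchuk \cite{BP94} that mutations and shifts act transitively on \emph{full} exceptional collections. It is false in general \cite{CHS23,Nor26}, and our example does not decide it in length three.

\bigskip
\noindent\textbf{Convention.}
Triangulated categories are linear over a field $\bk$, and the graded space $\Hom^\bullet(X,Y)=\bigoplus_j\Hom(X,Y[j])$ is assumed to be finite-dimensional for all objects $X,Y$. We write $\Db(\Lambda)$ for the bounded derived category of finite-dimensional right $\Lambda$-modules, and $\bP(U)$ for the space of lines in $U$.

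\section{Preliminaries}

\subsection{Exceptional collections}
This subsection fixes the terminology and disposes of length two. The general facts used here can be found in \cite{Bon89} and \cite[Section~1]{Kuz14}.

An object $E$ is \emph{exceptional} if $\Hom^\bullet(E,E)=\bk$. A sequence $(E_1,\ldots,E_n)$ of exceptional objects is an \emph{exceptional collection} if $\Hom^\bullet(E_j,E_i)=0$ for $j>i$. The triangulated subcategory $\cT=\langle E_1,\ldots,E_n\rangle$ which it generates is admissible, and the collection is \emph{full} if $\cT=\cD$. The classes $[E_i]$ form a basis of $K_0(\cT)$, and
$$
K_0(\cD)=K_0(\cT^\perp)\oplus K_0(\cT),\qquad \cT={}^\perp(\cT^\perp).
$$
Suppose that $\cD$ has a full exceptional collection of the same length $n$. Then $\cT^\perp$ is admissible, and $\bZ^n\cong K_0(\cT^\perp)\oplus\bZ^n$ forces $K_0(\cT^\perp)=0$. Thus $\cT^\perp$ is a phantom unless $\cT=\cD$.

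An exceptional pair $(A,B)$ has two \emph{mutations}, $(L_AB,A)$ and $(B,R_BA)$. They are exceptional pairs generating the same category, and are defined by the exact triangles
$$
\Hom^\bullet(A,B)\otimes A\to B\to L_AB\xrightarrow{+1},\qquad
R_BA\to A\to\Hom^\bullet(A,B)^*\otimes B\xrightarrow{+1}.
$$
The next proposition is well known for Kronecker quivers. We include a proof which allows morphisms in arbitrary degrees.

\begin{prop}
\label{prop:two}
If $\cD$ has a full exceptional collection of length $n\leq2$, then every exceptional collection of length $n$ in $\cD$ is full.
\end{prop}

\begin{proof}
If $E$ is exceptional, every object of $\langle E\rangle$ is a direct sum of shifts of $E$. This settles $n=1$. Let $n=2$, and write $h(M,N)=\dim\Hom^\bullet(M,N)$. Fix an exceptional object $X$. Among all full exceptional pairs $(A,B)$, choose one which minimizes $a+b$, where
$$
a=h(X,A),\qquad b=h(B,X).
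$$
There is an exact triangle $X_B\to X\to X_A\xrightarrow{+1}$, in which $X_A$ is a sum of $a$ shifts of $A$, and $X_B$ is a sum of $b$ shifts of $B$.

Suppose that $a,b>0$. Then both $X_B\to X$ and $X\to X_A$ are nonzero. Applying $\Hom^\bullet(X,-)$ and $\Hom^\bullet(-,X)$ to the triangle, and using $h(X,X)=1$, we get
$$
b\cdot h(X,B)=a^2-1,\qquad a\cdot h(A,X)=b^2-1.
$$
We have $h(R_BA,B)=0$ and $h(R_BA,A)=1$, so $h(R_BA,X)=a$. Similarly $h(X,L_AB)=b$. Hence the two mutations replace $a+b$ by
$$
\frac{a^2-1}{b}+a\qquad\text{and}\qquad b+\frac{b^2-1}{a}.
$$
The first number is less than $a+b$ if $a\leq b$, and the second is less than $a+b$ if $b\leq a$. This contradicts minimality.

So $X$ is a shift of $A$ or of $B$. After one more mutation if necessary, we may assume that it is a shift of $B$. If $(X',X)$ is an exceptional pair, then $X'\in B^\perp=\langle A\rangle$. Thus $X'$ is a shift of $A$, and the pair is full.
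\end{proof}

\subsection{Hearts}
We will detect the failure of fullness by means of bounded $t$-structures. An exceptional collection is \emph{Ext-exceptional} if $\Hom(E_i,E_j[m])=0$ for all $i\neq j$ and $m\leq0$.

\begin{prop}[{\cite[Lemma~3.14]{Mac07}}]
\label{prop:macri}
The extension closure of an Ext-exceptional collection is the heart of a bounded $t$-structure on the triangulated category which it generates.
\end{prop}

\begin{lemma}
\label{lemma:heart}
Let $\cH\subseteq\cD$ be the heart of a bounded $t$-structure. Let $(F_1,\ldots,F_n)$ be an exceptional collection of objects of $\cH$ with $\Hom(F_i,F_j)=0$ for $i\neq j$. Then every object of $\langle F_1,\ldots,F_n\rangle\cap\cH$ is an iterated extension of the $F_i$.
\end{lemma}

\begin{proof}
There are no morphisms of negative degree between objects of $\cH$, so the collection is Ext-exceptional. By Proposition~\ref{prop:macri}, its extension closure $\cF\subseteq\cH$ is the heart of a bounded $t$-structure on $\langle F_1,\ldots,F_n\rangle$. A nonzero object $X$ of this category therefore has a filtration with factors $X_1[m_1],\ldots,X_\ell[m_\ell]$, where $m_1>\cdots>m_\ell$ and $0\neq X_i\in\cF$. This is also the cohomology filtration of $X$ with respect to $\cH$, which is unique. If $X\in\cH$, then $m_1=m_\ell=0$, and so $X\in\cF$.
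\end{proof}

\subsection{Trilinear forms and linear complexes}
From now on $U,V,W$ are vector spaces of dimension five, and $t\colon U\times V\times W\to\bk$ is a trilinear form. Consider the $\bk$-linear category with three objects $A,B,C$, each with endomorphism algebra $\bk$, whose other nonzero morphism spaces are
$$
\Hom(A,B)=U,\qquad\Hom(B,C)=V,\qquad\Hom(A,C)=W^*.
$$
The composition of $x\in U$ and $y\in V$ is $t(x,y,-)\in W^*$. Let $\Lambda_t=\End(A\oplus B\oplus C)$. This is a directed algebra of dimension $18$ with three simple modules, so it has global dimension at most two. We identify $\cD_t\coloneqq\Db(\Lambda_t)$ with the homotopy category of bounded complexes of finite direct sums of $A,B,C$. The collection $(A,B,C)$ is full and exceptional.

The collection $(A,B[-1],C[-2])$ is Ext-exceptional. Let $\cH\subseteq\cD_t$ be the heart which it generates. We use this collection to identify $K_0(\cD_t)$ with $\bZ^3$.

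\begin{defn}
A \emph{linear complex} is a complex
$$
X=\bigl(X_1\otimes A\to X_2\otimes B\to X_3\otimes C\bigr)
$$
placed in degrees $0,1,2$, where the $X_i$ are finite-dimensional vector spaces. We regard its differentials as linear maps $\alpha_X\colon X_1\to U\otimes X_2$ and $\beta_X\colon X_2\to V\otimes X_3$.
\end{defn}

A linear complex lies in $\cH$, and its class is $(\dim X_1,\dim X_2,\dim X_3)$. For linear complexes $X$ and $Y$, the space $\Hom^\bullet(X,Y)$ is the cohomology of the complex
\begin{equation}
\label{eqn:hom}
\bigoplus_{i=1}^3\Hom(X_i,Y_i)\longrightarrow
\begin{matrix}\Hom(X_1,Y_2)\otimes U\\ \oplus\\ \Hom(X_2,Y_3)\otimes V\end{matrix}
\longrightarrow\Hom(X_1,Y_3)\otimes W^*
\end{equation}
in degrees $0,1,2$. In particular, $\Hom(X,Y)$ is the space of chain maps $(f_1,f_2,f_3)$.

\section{Proof of Main Theorems}
Section~\ref{subsec:nodes} states the conditions which we impose on $t$, and gives a form satisfying them. Section~\ref{subsec:first} constructs the exceptional collection and proves Theorem~\ref{thm:main}. Section~\ref{subsec:second} treats general forms and proves Theorem~\ref{thm:general}.

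\subsection{Nodes and Conditions (a), (b), (c)}
\label{subsec:nodes}

\begin{notn}
For $u\in U$, the two kernels of the bilinear form $t(u,-,-)$ are denoted by
$$
V_u=\{y\in V:t(u,y,-)=0\},\qquad W_u=\{z\in W:t(u,-,z)=0\}.
$$
In the same way, $v\in V$ gives subspaces $U_v,W_v$, and $w\in W$ gives subspaces $U_w,V_w$.
\end{notn}

\begin{defn}
A nonzero vector $u\in U$ is a \emph{node} of $t$ if $\dim V_u=\dim W_u=2$ and the map
$$
V_u\otimes W_u\to(U/\bk u)^*,\qquad y\otimes z\mapsto t(-,y,z),
$$
is an isomorphism. Nodes in $V$ and in $W$ are defined symmetrically.
\end{defn}

\begin{defn}
A triple $(u,v,w)\in U\times V\times W$ is \emph{good} if it satisfies the following conditions:
\begin{enumerate}[label=(\alph*)]
    \item\label{cond:node} $u$, $v$ and $w$ are nodes of $t$.
    \item\label{cond:nonzero} The linear forms $t(u,v,-)$, $t(u,-,w)$ and $t(-,v,w)$ are nonzero.
    \item\label{cond:kernel} $U_v\cap U_w=0$, $V_u\cap V_w=0$ and $W_u\cap W_v=0$.
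\end{enumerate}
\end{defn}

\begin{eg}
\label{eg:form}
Let $\bk$ be any field, and let $U=V=W=\bk^5$ with basis $e_0,\ldots,e_4$. Put
\begin{align*}
s(x,y,z)&=x_0y_1z_3+x_0y_2z_4+x_1y_3z_1+x_2y_3z_2+x_3y_4z_1+x_4y_4z_2,\\
t(x,y,z)&=x_0y_0z_0+s(x,y,z)+s(y,z,x)+s(z,x,y).
\end{align*}
Thus $t(e_a,e_b,e_c)=1$ when $abc$ is one of
\begin{gather*}
000,\qquad 013,\ 130,\ 301,\qquad 024,\ 240,\ 402,\qquad 131,\ 311,\ 113,\\
232,\ 322,\ 223,\qquad 341,\ 413,\ 134,\qquad 442,\ 424,\ 244,
\end{gather*}
and $t(e_a,e_b,e_c)=0$ otherwise. We claim that $u=v=w=e_0$ is a good triple. We have $t(e_0,y,z)=y_0z_0+y_1z_3+y_2z_4$, and $t$ is cyclically symmetric. Hence
$$
V_u=W_v=U_w=\langle e_3,e_4\rangle,\qquad W_u=U_v=V_w=\langle e_1,e_2\rangle,
$$
which gives Condition~\ref{cond:kernel}. The four forms $t(x,e_3,e_1)$, $t(x,e_3,e_2)$, $t(x,e_4,e_1)$, $t(x,e_4,e_2)$ are $x_1,x_2,x_3,x_4$. So $u$ is a node, and Condition~\ref{cond:node} follows by symmetry. Condition~\ref{cond:nonzero} holds because $t(u,v,w)=1$.
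\end{eg}

\subsection{The exceptional collection and Proof of Theorem~\ref{thm:main}}
\label{subsec:first}

\subsubsection{Lemmas}
Two of our three objects come from one construction. For a subspace $K\subseteq U$, put
$$
Z_K=\ker\bigl(K\otimes V\xrightarrow{\ t\ }W^*\bigr),\qquad L_K=\{z\in W:t(K,V,z)=0\}.
$$
The cokernel of $K\otimes V\to W^*$ is $L_K^*$. Define
$$
F(K)=\bigl(A\to K^*\otimes B\to Z_K^*\otimes C\bigr),
$$
with differentials given by the inclusions $K\subseteq U$ and $Z_K\subseteq K\otimes V$. Their composition is the restriction of $K\otimes V\to W^*$ to $Z_K$, which is zero. So $F(K)$ is a linear complex.

\begin{lemma}
\label{lemma:reduce}
For a linear complex $Y$, the space $\Hom^\bullet(F(K),Y)$ is the cohomology of
$$
Y_1\longrightarrow(U/K)\otimes Y_2\longrightarrow L_K^*\otimes Y_3,
$$
placed in degrees $0,1,2$. The first map is induced by $\alpha_Y$. The second is induced by $\beta_Y$, followed by $t\colon(U/K)\otimes V\to L_K^*$.
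\end{lemma}

\begin{proof}
For $X=F(K)$, the complex \eqref{eqn:hom} reads
$$
Y_1\oplus(K\otimes Y_2)\oplus(Z_K\otimes Y_3)\to(U\otimes Y_2)\oplus(K\otimes V\otimes Y_3)\to W^*\otimes Y_3.
$$
Let $I$ be the image of $K\otimes V\to W^*$. Then
$$
(K\otimes Y_2)\oplus(Z_K\otimes Y_3)\to(K\otimes Y_2)\oplus(K\otimes V\otimes Y_3)\to I\otimes Y_3
$$
is a subcomplex, and the quotient is the complex in the statement. The subcomplex is acyclic, because it contains the exact complex $(Z_K\to K\otimes V\to I)\otimes Y_3$ with quotient $K\otimes Y_2\xrightarrow{\pm1}K\otimes Y_2$.
\end{proof}

For nodes $u\in U$, $v\in V$ and $w\in W$, define
$$
F_v=\bigl(U_v\otimes A\xrightarrow{\mathrm{ev}}B\xrightarrow{\ v\ }C\bigr),\qquad F_u=F(\bk u),\qquad F_w=F(U_w).
$$
For $K=\bk u$, we have $Z_K\cong V_u$ and $L_K=W_u$. For $K=U_w$, the space $L_K$ contains $w$ and is annihilated by $U_w\otimes V_w$. Since $w$ is a node, this gives $L_K=\bk w$, and so $\dim Z_K=10-4=6$. Therefore
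\begin{equation}
\label{eqn:classes}
[F_v]=(2,1,1),\qquad[F_u]=(1,1,2),\qquad[F_w]=(1,2,6).
\end{equation}

\begin{lemma}
\label{lemma:exceptional}
The objects $F_u$, $F_v$ and $F_w$ are exceptional.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:reduce}, $\Hom^\bullet(F_u,F_u)$ is the cohomology of
$$
\bk\xrightarrow{\ 0\ }U/\bk u\longrightarrow W_u^*\otimes V_u^*.
$$
The second map is an isomorphism because $u$ is a node.

Next, write $Z=Z_{U_w}$. Then $\Hom^\bullet(F_w,F_w)$ is the cohomology of
$$
\bk\xrightarrow{\ 0\ }(U/U_w)\otimes U_w^*\longrightarrow Z^*.
$$
The transpose of the second map sends $\sum x_i\otimes y_i\in Z$ to $\sum t(-,y_i,w)\otimes x_i$. Its kernel is $Z\cap(U_w\otimes V_w)$, which is zero because $w$ is a node. Both spaces have dimension six, so the map is an isomorphism.

Finally, for $X=Y=F_v$, the complex \eqref{eqn:hom} is
$$
\End(U_v)\oplus\bk\oplus\bk\longrightarrow(U_v^*\otimes U)\oplus V\longrightarrow U_v^*\otimes W^*.
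$$
In a chain map $(f_1,f_2,f_3)$, both $f_1$ and $f_3$ are multiplication by the scalar $f_2$. So $H^0=\bk$. The map $U_v^*\otimes U\to U_v^*\otimes W^*$ is induced by $t(-,v,-)$, and has cokernel $U_v^*\otimes W_v^*$. The summand $V$ maps onto this cokernel because $v$ is a node. So $H^2=0$. The Euler characteristic is $6-15+10=1$, and hence $H^1=0$.
\end{proof}

\begin{lemma}
\label{lemma:nohom}
We have $\Hom(F_v,F_u)=\Hom(F_v,F_w)=\Hom(F_u,F_w)=0$.
\end{lemma}

\begin{proof}
Let $(f_1,f_2,f_3)\colon X\to Y$ be a chain map in one of the three cases. We have $X_2=\bk$, and $\alpha_X$ identifies $X_1$ with $U_v$ or with $\bk u$. Put $b=f_2(1)\in Y_2$. Then
$$
\alpha_Y(f_1(x))=x\otimes b\qquad\text{for all }x\in X_1.
$$
If $Y=F_w$, the image of $\alpha_Y$ is spanned by a tensor of rank two, so $b=0$. If $Y=F_u$, the image of $\alpha_Y$ is a line while $\dim X_1=2$, so again $b=0$. Thus $f_2=0$, and $f_1=0$ since $\alpha_Y$ is injective. Finally, $1\otimes f_3$ kills the tensor $\beta_X(1)\in V\otimes X_3$, whose rank is $\dim X_3$. Hence $f_3=0$.
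\end{proof}

\subsubsection{A collection which is not full}

\begin{prop}
\label{prop:collection}
If $(u,v,w)$ is a good triple, then $(F_v,F_u,F_w)$ is an exceptional collection in $\cD_t$ which is not full.
\end{prop}

\begin{proof}
The three objects are exceptional by Lemma~\ref{lemma:exceptional}. By Lemma~\ref{lemma:reduce}, the spaces which must vanish are computed by the following complexes:
\begin{alignat*}{2}
\Hom^\bullet(F_u,F_v)&:\qquad& U_v&\longrightarrow U/\bk u\xrightarrow{\ x\,\mapsto\,t(x,v,-)\ }W_u^*,\\
\Hom^\bullet(F_w,F_v)&:\qquad& U_v&\longrightarrow U/U_w\xrightarrow{\ x\,\mapsto\,t(x,v,w)\ }\bk,\\
\Hom^\bullet(F_w,F_u)&:\qquad& \bk u&\longrightarrow U/U_w\xrightarrow{\ x\,\mapsto\,t(x,-,w)\ }V_u^*.
\end{alignat*}
In each line the first map is induced by the inclusion into $U$. The dimensions of the terms are $(2,4,2)$, $(2,3,1)$ and $(1,3,2)$. So it suffices to show that the first maps are injective and the second maps are surjective.

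In the first line, $u\notin U_v$ by Condition~\ref{cond:nonzero}. The transpose of the second map has kernel $W_u\cap W_v$, which is zero by Condition~\ref{cond:kernel}. In the second line, $U_v\cap U_w=0$ by Condition~\ref{cond:kernel}, and the second map is nonzero by Condition~\ref{cond:nonzero}. In the third line, $u\notin U_w$ by Condition~\ref{cond:nonzero}. The transpose of the second map has kernel $V_u\cap V_w$, which is zero by Condition~\ref{cond:kernel}. Hence the collection is exceptional.

By Lemmas~\ref{lemma:nohom} and \ref{lemma:heart}, every object of $\langle F_v,F_u,F_w\rangle\cap\cH$ is an iterated extension of $F_v,F_u,F_w$. Its class is then a combination of the vectors \eqref{eqn:classes} with nonnegative coefficients. The class $(1,0,0)$ of $A\in\cH$ is not of this form. So $A\notin\langle F_v,F_u,F_w\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
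Take $\Lambda=\Lambda_t$ for the form of Example~\ref{eg:form}. By Proposition~\ref{prop:collection}, $\Db(\Lambda)$ has a non-full exceptional collection of length three, and its orthogonal is a phantom. For $n>3$, the algebra $\Lambda\times\bk^{n-3}$ gives a counterexample of length $n$. The cases $n\leq2$ are Proposition~\ref{prop:two}.
\end{proof}

\begin{rmk}
\label{rmk:reflection}
By \eqref{eqn:hom}, the Euler form on $K_0(\cD_t)=\bZ^3$ is
$$
\chi(d,e)=d_1e_1+d_2e_2+d_3e_3-5d_1e_2-5d_2e_3+5d_1e_3.
$$
For $\delta=(1,1,1)$, we have $\chi(\delta,d)=\chi(d,\delta)=d_1-4d_2+d_3$ and $\chi(\delta,\delta)=-2$. So the reflection $d\mapsto d+\chi(\delta,d)\delta$ preserves $\chi$. The full collection $(A,\,C[-2],\,R_CB[-1])$ has classes $(1,0,0)$, $(0,0,1)$, $(0,1,5)$, and the reflection sends them to the vectors \eqref{eqn:classes}. It plays the role of the isometry in \cite{Kra24}.
\end{rmk}

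\begin{rmk}
\label{rmk:silting}
A finite-dimensional hereditary algebra has no phantoms. Indeed, every complex is the sum of its shifted cohomology modules, so a nonzero admissible subcategory contains a nonzero module, and this module has nonzero class. Hence $\Lambda$ has global dimension exactly two, and this value is optimal.

Moreover, the complex $M=F_v\oplus F_u[2]\oplus F_w[4]$ satisfies $\Hom(M,M[j])=0$ for $j>0$, by \eqref{eqn:hom} and Proposition~\ref{prop:collection}. So it is presilting, with as many indecomposable summands as $\Lambda$ has simple modules, but it is not silting. This phenomenon was found in \cite{Kal23} for Krah's example; we see that three simple modules suffice.
\end{rmk}

\subsection{General forms and Proof of Theorem~\ref{thm:general}}
\label{subsec:second}
In this subsection $\bk$ is algebraically closed. Let $\mathbb{T}=(U\otimes V\otimes W)^*$ be the space of trilinear forms, which has dimension $125$.

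\begin{prop}
\label{prop:general}
There is a dense open subset $\Sigma\subseteq\mathbb{T}$, invariant under changes of bases in $U,V,W$, such that for every $t\in\Sigma$:
\begin{enumerate}[label=(\roman*)]
    \item Each of $U,V,W$ contains exactly $50$ nodes up to scaling.
    \item Every triple of nodes $(u,v,w)$ is good.
\end{enumerate}
\end{prop}

\begin{proof}
Both properties are invariant under changes of bases, so it is enough to prove each of them for a general $t$.

Let $D\subseteq\bP(V^*\otimes W^*)$ be the variety of bilinear forms of rank at most three. It has codimension four and degree $50$. Its smooth points are the forms of rank three, and the tangent space at such a point consists of the forms which vanish on the product of its two kernels; see \cite[Examples~14.16 and 19.10]{Har92}. For a general $t$, the map $u\mapsto t(u,-,-)$ embeds $\bP(U)$ as a general linear subspace of dimension four. By Bertini's theorem, it meets $D$ transversally in $50$ smooth points. Transversality at $[u]$ says that $U\to V_u^*\otimes W_u^*$ is onto, which means that $u$ is a node. By symmetry, this proves (i).

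For (ii), it suffices by symmetry to show that, for a general $t$, all nodes $u\in U$ and $v\in V$ satisfy $v\notin V_u$ and $W_u\cap W_v=0$. Consider the variety $\Omega$ of tuples $([u],P,Q;[v],P',Q')$, where $[u]\in\bP(U)$, $[v]\in\bP(V)$, and $P\subseteq V$, $P'\subseteq U$, $Q,Q'\subseteq W$ are planes. It has dimension $2(4+6+6)=32$. Put
$$
N=u\otimes P\otimes W+u\otimes V\otimes Q,\qquad N'=P'\otimes v\otimes W+U\otimes v\otimes Q'.
$$
These subspaces of $U\otimes V\otimes W$ have dimension $16$. If $(P,Q,P',Q')=(V_u,W_u,U_v,W_v)$, then $t$ vanishes on $N+N'$.

The intersection $N\cap N'$ lies in $u\otimes v\otimes W$. The space $N$ contains $u\otimes v\otimes W$ if $v\in P$, and otherwise meets it in $u\otimes v\otimes Q$. The analogous statement holds for $N'$. This gives the following table for the special strata of $\Omega$:
\begin{center}
\begin{tabular}{l|c|c}
stratum & codimension $c$ & $o=\dim(N\cap N')$\\ \hline
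$v\in P$ and $u\in P'$ & $6$ & $5$\\
exactly one of $v\in P$, $u\in P'$ & $3$ & $2$\\
neither, and $\dim(Q\cap Q')=1$ & $2$ & $1$\\
neither, and $Q=Q'$ & $6$ & $2$
\end{tabular}
\end{center}
The forms which vanish on $N+N'$ for some tuple in a given stratum make up a constructible set of dimension at most
$$
(32-c)+(125-32+o)=125-c+o<125.
$$
A general $t$ avoids these four sets, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Let $t\in\Sigma$. By Proposition~\ref{prop:collection}, each of the $50^3$ triples of nodes gives a phantom $\cP=\cT^\perp$, where $\cT=\langle F_v,F_u,F_w\rangle$. We show that $\cP$ determines the three nodes up to scaling.

First, $\cP$ determines $\cT={}^\perp\cP$. Every object of $\cT\cap\cH$ is an iterated extension of $F_v,F_u,F_w$, and the classes \eqref{eqn:classes} are linearly independent. So each of these three objects is the only object of its class in $\cT\cap\cH$. Next, by \eqref{eqn:hom}, an isomorphism in $\cD_t$ between linear complexes is an isomorphism of complexes. Hence $F_u$ determines $\bk u$, and $F_v$ determines $\bk v$. Likewise $F_w$ determines $U_w$, and therefore $L_{U_w}=\bk w$.
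\end{proof}

We now realize these forms by rational curves. Let $\cQ=(U\otimes\cO)/\cO(-1)$ be the universal quotient bundle on $\bP^4=\bP(U)$, and put $S^d=H^0(\bP^1,\cO(d))$. Let $f\colon\bP^1\to\bP^4$ be a morphism of degree $15$. The bundle $f^*\cQ^*\otimes\cO(4)$ has rank four and degree one. If its $H^1$ vanishes, then
$$
V_f\coloneqq H^0(\bP^1,f^*\cQ^*\otimes\cO(4))\subseteq U^*\otimes S^4
$$
has dimension five. Contraction $U\otimes V_f\to S^4$ then defines a trilinear form $t_f$ on $U\times V_f\times(S^4)^*$.

\begin{prop}
\label{prop:curve}
For a general morphism $f$ of degree $15$, we have $H^1(f^*\cQ^*\otimes\cO(4))=0$ and $t_f\in\Sigma$.
\end{prop}

\begin{proof}
The morphisms of degree $15$ form an irreducible variety. The vanishing of $H^1$ is an open condition. Where it holds, the spaces $V_f$ form a vector bundle, so the condition $t_f\in\Sigma$ is also open. It suffices to find one $f$.

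First, we claim that there are $t\in\Sigma$, a nonzero $u\in U$ and a plane $P\subseteq V_u$ such that
\begin{equation}
\label{eqn:pencil}
t(-,y,-)\colon U/\bk u\to W^*\quad\text{is injective for all }0\neq y\in P.
\end{equation}
Consider the tuples $(t,[u],P,Q)$ such that $t$ vanishes on the space $N$ from the proof of Proposition~\ref{prop:general}. They form a vector bundle over a product of Grassmannians, and hence an irreducible variety. The condition $t\in\Sigma$ defines an open subset, which is nonempty by Proposition~\ref{prop:general}(i). Condition \eqref{eqn:pencil} is also open. The vanishing on $N$ puts no constraint on the pairing $(U/\bk u)\otimes P\to W^*$, and the multiplication $S^3\otimes S^1\to S^4$ satisfies \eqref{eqn:pencil}. So both open subsets are nonempty, and they meet.

Second, a pairing satisfying \eqref{eqn:pencil} gives an exact sequence of vector bundles
$$
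0\to(U/\bk u)\otimes\cO(-1)\to W^*\otimes\cO\to\cO(4)\to0
$$
on $\bP(P)$. Taking cohomology identifies it with the evaluation sequence of $\cO(4)$. So all such pairings are isomorphic. We may therefore identify $P=S^1$ and $W^*=S^4$ in such a way that $t(x,y,-)=\sigma(x)\cdot y$ for $x\in U$ and $y\in P$, where $\sigma\colon U\to S^3$ is linear.

Now put $\mathcal{M}=\cO(-3)\oplus\cO(-4)^{\oplus3}$ on $\bP^1$. A morphism $m\colon\mathcal{M}\to U^*\otimes\cO$ induces a map
$$
H^0(\mathcal{M}(4))=S^1\oplus\bk^3\to U^*\otimes S^4,
$$
and hence a trilinear form $t_m$. The form $t$ above is isomorphic to some $t_m$: the first component of $m$ is $\sigma$, and the others come from a basis of a complement of $P$ in $V$. Thus $t_m\in\Sigma$ for a general $m$.

A general $m$ is also injective on every fibre, since $\mathcal{M}^*\otimes U^*$ is globally generated and the non-injective $5\times4$ matrices have codimension two. Its cokernel is then $\cO(15)$. The surjection $U^*\otimes\cO\to\cO(15)$ defines a morphism $f$ with $f^*\cQ^*\cong\mathcal{M}$. We have $H^1(\mathcal{M}(4))=0$ and $t_f\cong t_m\in\Sigma$.
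\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Let $f$ be general. It is an embedding, and it satisfies Proposition~\ref{prop:curve}. Let $\pi\colon Y\to\bP^4$ be the blow-up of its image, with exceptional divisor $j\colon E\to Y$ and projection $p\colon E\to\bP^1$. Orlov's blow-up formula \cite{Orl92} gives a semiorthogonal decomposition
$$
\Db(Y)=\bigl\langle\pi^*\Db(\bP^4),\ j_*p^*\Db(\bP^1),\ j_*\bigl(p^*\Db(\bP^1)\otimes\cO_E(-E)\bigr)\bigr\rangle,
$$
in which the three functors are fully faithful. On $\bP^4$, take the full exceptional collection $(\cO(-4),\cO(-3),\cO(-2),\cO,\cQ)$, which is obtained from Beilinson's collection by mutating the last pair. On each copy of $\bP^1$, take $(\cO(4),\cO(5))$. This gives a full exceptional collection of length $9$ on $Y$. Three consecutive members of it are
$$
A'=\cO_Y,\qquad B'=\pi^*\cQ,\qquad C'=j_*p^*\cO(4).
$$
Since $R\pi_*C'=f_*\cO(4)$, we have
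$$
\Hom^\bullet(A',B')=U,\qquad\Hom^\bullet(B',C')=V_f,\qquad\Hom^\bullet(A',C')=S^4,
$$
all in degree zero, and composition is contraction. So the triple is a strong exceptional collection with endomorphism algebra $\Lambda_{t_f}$. By \cite[Theorem~6.2]{Bon89}, it generates a category equivalent to $\cD_{t_f}$.

As $t_f\in\Sigma$, Proposition~\ref{prop:collection} provides an exceptional triple which generates a proper subcategory of $\langle A',B',C'\rangle$. Substituting it for $(A',B',C')$ gives an exceptional collection of length $9$ on $Y$ which is not full.
\end{proof}

\end{document}
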